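\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{THMMAIN}{Theorem~\ref{thm:main}}
\newtheorem*{CORMAIN}{Corollary~\ref{cor:main}}
\newtheorem*{THMPW}{Theorem~\ref{thm:pw}}
\newtheorem*{THMEX}{Theorem~\ref{thm:example}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\bd{\operatorname{bd}}
\newcommand\alt{\operatorname{alt}}

\begin{document}
\title{A polynomial excluded-minor approximation\\ of branch-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a polynomial, what forces a matroid over a fixed finite field to have large branch-depth.
If a $\mathrm{GF}(q)$-representable matroid has branch-depth at least $ck^4\log q$, where $c$ is an absolute constant, then it has branch-width more than $k$ or it has one of three minors: the cycle matroid of a fan with $2^k$ spokes, the cycle matroid of a binary tree of height $k$ with an apex vertex, or the dual of the latter.
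Each outcome forces branch-depth $\Omega(k/\log k)$.
This is a matroid analogue of a theorem of Kawarabayashi and Rossman on tree-depth, and it holds for all matroids with no $U_{2,q+2}$ or $U_{q,q+2}$ minor.

Over the real field the statement fails by an exponential margin.
We also prove that the branch-depth of an arbitrary matroid is determined, up to a polynomial, by its path-width and the logarithm of the size of its largest fan minor.
\end{abstract}

\section{Introduction}\label{sec:intro}
A class of graphs has bounded tree-depth exactly when it excludes a path, but the longest path determines the tree-depth only up to an exponential.
Kawarabayashi and Rossman~\cite{KR} found the obstructions that determine it up to a polynomial.
They proved that a graph of tree-depth at least $ck^5\log^2k$ has tree-width at least $k$, a path on $2^k$ vertices, or a complete binary tree of height $k$ as a minor.
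Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} lowered the bound to $ck^3$.

DeVos, Kwon, and Oum~\cite{DKO} introduced the \emph{branch-depth} $\bd(M)$ of a matroid $M$ as an analogue of tree-depth.
Here the role of the path is played by the \emph{fan} $F_n$, which is a path on $n$ vertices together with a vertex adjacent to all of them.
They conjectured that excluding $M(F_n)$ and $U_{n,2n}$ as minors bounds the branch-depth.
Kwon, McCarty, Oum, and Wollan~\cite{KMOW} proved this for binary matroids.
Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO} proved that a matroid of branch-width less than $w$ with no $M(F_n)$ minor has branch-depth less than
\begin{equation}\label{eq:ghmo}
  3(3w)^{2n}.
\end{equation}
(Their convention for branch-width exceeds ours by one.)
With the grid theorem of Geelen, Gerards, and Whittle~\cite{GGW}, this settles the conjecture over every finite field.
However, $M(F_n)$ has branch-depth only $\Theta(\log n/\log\log n)$~\cite{DKO}.
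So even for a fixed branch-width, the upper bound \eqref{eq:ghmo} is doubly exponential in the lower bound given by the obstruction.

Our main theorem makes this gap polynomial when long lines and their duals are excluded.
Let $T_h$ be the complete binary tree whose leaves are at distance $h$ from the root, and let $T_h^+$ be obtained by adding a vertex adjacent to all vertices of $T_h$.
All logarithms have base $2$.

\begin{THMMAIN}
There is a constant $c$ such that the following holds for all integers $w,h\ge1$ and $n,\ell\ge2$.
If a matroid $M$ has branch-width at most $w$ and no minor isomorphic to $M(F_n)$, $M(T_h^+)$, $M^*(T_h^+)$, $U_{2,\ell+2}$, or $U_{\ell,\ell+2}$, then
\[ \bd(M)\le ch^2(w+\log n+h^2\log\ell). \]
\end{THMMAIN}

Representability is not assumed, and matroids representable over $\mathrm{GF}(q)$ satisfy the last two exclusions with $\ell=q$.
Excluding $M(F_n)$ also excludes $M(T_n^+)$ and its dual, so the theorem replaces \eqref{eq:ghmo} by $O(n^2w+n^4\log\ell)$.
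It also gives an approximation from both sides.

\begin{CORMAIN}
There is a constant $c$ such that the following holds for all integers $k,\ell\ge2$.
Let $M$ be a matroid with no $U_{2,\ell+2}$ or $U_{\ell,\ell+2}$ minor.
If $\bd(M)\ge ck^4\log\ell$, then $M$ has branch-width more than $k$ or has a minor isomorphic to $M(F_{2^k})$, $M(T_k^+)$, or $M^*(T_k^+)$.
Conversely, each of these outcomes implies $\bd(M)\ge k/(c\log k)$.
\end{CORMAIN}

If we use path-width as a parameter, then no assumption on lines is needed.
The next theorem is an analogue of a result of Hatzel, Joret, Micek, Pilipczuk, Ueckerdt, and Walczak~\cite{HJMPUW} on tree-depth.
It too is an approximation from both sides, because branch-width is at most $\bd(M)$ and path-width is at most $\bd(M)^2$.

\begin{THMPW}
Let $w\ge1$ and $n\ge2$ be integers.
If a matroid $M$ has path-width $p$, branch-width at most $w$, and no $M(F_n)$ minor, then
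\[ \bd(M)\le (p+1)\bigl(11w+2\log(162n)\bigr). \]
\end{THMPW}

Lines have small branch-depth, so one might expect that they can be dropped from Theorem~\ref{thm:main} as well. They cannot.

\begin{THMEX}
For every integer $j\ge0$, there is a real-representable matroid on $3^{2^j}$ elements that has branch-width at most $j+1$, no $M(F_{3j+3})$ minor, and branch-depth at least $2^j/(3j+3)$.
\end{THMEX}

Hence \eqref{eq:ghmo} cannot be made polynomial for general matroids, and any bound in the conjecture of DeVos, Kwon, and Oum must be at least exponential.
We do not prove that conjecture here.
Nor do we replace large branch-width by an explicit minor in Corollary~\ref{cor:main}; for this we would want a polynomial grid theorem for matroids.

Groenland, Joret, Nadara, and Walczak~\cite{GJNW} bounded the path-width of a graph by a polynomial in its tree-width and the height of an excluded binary tree.
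Theorems~\ref{thm:pw} and~\ref{thm:example} together show that this has no analogue for real-representable matroids.
In a related direction, it was recently proved that excluding a tree as a vertex-minor bounds linear rank-width~\cite{Forest}.

Section~\ref{sec:prelim} reviews the definitions and proves a lower bound on branch-depth.
Section~\ref{sec:stars} shows how to find many minors of large branch-depth and join them at one element.
These two tools give Theorem~\ref{thm:pw} in Section~\ref{sec:pw}.
Section~\ref{sec:main} adds a way to attach a tree to a prescribed element and proves Theorem~\ref{thm:main}.
Section~\ref{sec:example} contains the construction for Theorem~\ref{thm:example}.

\section{Branch-depth and fundamental graphs}\label{sec:prelim}
\subsection{Width and depth parameters}
Our terminology follows Oxley~\cite{Oxley}.
For a matroid $M$ on $E$, let $\lambda_M(S)=r(S)+r(E\setminus S)-r(E)$.
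This function is symmetric, submodular, and invariant under duality.
For every minor $N$ of $M$ and every $Z\subseteq E$,
\begin{align}
  \lambda_M(S)&\ge\lambda_N(S\cap E(N)) &&\text{for } S\subseteq E,\label{eq:minor}\\
  \lambda_M(S)&\le\lambda_N(S)+\lambda_M(E(N)) &&\text{for } S\subseteq E(N),\label{eq:lift}\\
  \lambda_M(S)&\ge\lambda_{M|Z}(S\cap Z)+\lambda_{M/Z}(S\setminus Z) &&\text{for } S\subseteq E.\label{eq:chain}
\end{align}
For \eqref{eq:minor} see~\cite[Corollary~8.2.5]{Oxley}, and for \eqref{eq:lift} see~\cite[Section~2]{GHMO}.
To get \eqref{eq:chain}, apply $r_M(S)\ge r_M(S\cap Z)+r_{M/Z}(S\setminus Z)$ to $S$ and to its complement.

A \emph{decomposition} of $M$ is a tree that has an internal node and whose leaves are the elements of $E$.
Deleting an internal node partitions $E$.
The \emph{width} of the decomposition is the largest value of $\lambda_M$ on a union of parts of one such partition.
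The \emph{branch-depth} of $M$ is the least $k$ for which some decomposition has width and radius at most $k$.
The \emph{branch-width} is the least width of a decomposition of maximum degree at most three.
Both are $0$ if $\abs{E}<2$.
The \emph{path-width} is the minimum, over all orderings of $E$, of the largest value of $\lambda_M$ on an initial segment.

By \eqref{eq:minor}, none of these parameters increases under taking minors.
Splitting nodes of large degree shows that the branch-width is at most $\bd(M)$.
Ordering the leaves by a depth-first search from a center shows that the path-width is at most $\bd(M)^2$.
Every non-empty matroid $M$ has a component of branch-depth at least $\bd(M)-1$~\cite[Lemma~2.3]{DKO}.

\subsection{Fundamental graphs}
For a base $B$ of $M$, the \emph{fundamental graph} $G_B$ has vertex set $E$, and $e\in B$ is adjacent to $f\notin B$ if $B\triangle\{e,f\}$ is a base.
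We call $B$ and $E\setminus B$ its \emph{sides}.
For $X\subseteq E$, let $M_B[X]$ be the minor on $X$ obtained by contracting $B\setminus X$ and deleting the other elements outside $X$.
To \emph{pivot} on an edge $uv$ is to replace $B$ by $B\triangle\{u,v\}$.
The following standard facts hold for all matroids; see~\cite{GGK} or~\cite[Section~3]{GHMO}.
\begin{enumerate}[(F1)]
\item The components of $G_B$ are the components of $M$. The dual $M^*$ has the same fundamental graph with respect to $E\setminus B$.
\item The minor $M_B[X]$ has the base $B\cap X$ with fundamental graph $G_B[X]$. Every minor of $M$, with any prescribed base, arises in this way.
\item A pivot on $uv$ keeps $u$ and $v$ adjacent and exchanges their other neighbors. It can change the adjacency of two other vertices only if one is a neighbor of $u$ and the other is a neighbor of $v$. Two such vertices become adjacent if they were not.
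\item We may replace $B\cap X$ by any base of $M_B[X]$ through pivots on edges within $X$. This does not change $M_B[Y]$ for any $Y\supseteq X$.
\end{enumerate}

We say that $M$ \emph{contains} a graph $H$ if $H$ is isomorphic to an induced subgraph of a fundamental graph of $M$.
By (F2), this means that $H$ is isomorphic to a fundamental graph of a minor of $M$.

A leaf of $G_B$ is in series or in parallel with its neighbor.
So if $G_B$ is a tree, then $M$ is binary and is determined by $G_B$ and $B$.
In that case $\lambda_M(S)$ is the binary rank of the adjacency matrix between $S$ and $E\setminus S$~\cite{Oum}.

Let $P_t$ be the path on $t$ vertices, and let $T_h'$ be obtained from $T_h$ by subdividing every edge once.
Taking the edges at the added vertex as a base shows that $P_{2n-1}$ and $T_h'$ are fundamental graphs of $M(F_n)$ and $M(T_h^+)$.
Consequently a matroid containing $P_{2n}$ has an $M(F_n)$ minor, and a matroid containing $T_h'$ has an $M(T_h^+)$ or $M^*(T_h^+)$ minor.

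\subsection{A lower bound}
The next lemma abstracts the argument used for paths in~\cite[Proposition~4.1]{DKO}.

\begin{LEM}\label{lem:lower}
Let $M$ be a matroid of branch-depth $k$ and let $H$ be a connected graph on $E(M)$.
Suppose that for every $S\subseteq E(M)$, at most $a\lambda_M(S)$ edges of $H$ have exactly one end in $S$.
Then $\abs{E(M)}\le(2ak+1)^k$.
\end{LEM}
\begin{proof}
We may assume that $\abs{E(M)}\ge2$.
Root a decomposition of width and radius at most $k$ at a center, and consider the partition at an internal node.
A random union of parts separates the ends of an edge joining different parts with probability $1/2$.
So $H$ has at most $2ak$ such edges.
Deleting them breaks any connected subgraph of $H$ lying below this node into at most $2ak+1$ components, each lying below one child.
Starting from $H$ and always taking a largest component, we reach a single vertex in at most $k$ steps.
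\end{proof}

\begin{COR}\label{cor:subcubic}
If a matroid of branch-depth $k$ contains a tree on $t$ vertices with maximum degree at most three, then $t\le(26k+1)^k$.
\end{COR}
\begin{proof}
Pass to a minor that has this tree as a fundamental graph.
Each edge is equal, incident, or joined by an edge to at most $13$ edges.
So at least $1/13$ of the edges leaving a set $S$ form an induced matching, and such a matching has at most $\lambda(S)$ edges.
Apply Lemma~\ref{lem:lower} with $a=13$.
\end{proof}

\section{Direct sums and stars}\label{sec:stars}
We first find many summands of nearly the same branch-depth as the given matroid.
The number of summands will later be exponential, so it matters that the loss is logarithmic in this number.
The proof combines the usual balancing of a tree with the averaging argument known as pinning or correlation rounding (see~\cite{RT}), applied to rank in place of entropy.

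\begin{LEM}\label{lem:sum}
Let $d\ge0$ be a real number and let $m$ and $w$ be positive integers.
Let $M$ be a matroid of branch-width at most $w$ with
\[ \bd(M)>d+11w+2\log m. \]
Then some component of $M$ has a minor that is the direct sum of $m$ matroids, each of branch-depth more than $d$.
\end{LEM}
\begin{proof}
By passing to a component, we may assume that $M$ is connected and $\bd(M)>d+10w+2\log m$.
There is a rooted tree with leaf set $E$ in which every internal node has two children, such that $\lambda(L_u)\le w$ for the set $L_u$ of leaves below any node $u$.
A \emph{region} is a non-empty set of the form $L_u$ or $L_u\setminus L_v$, where $v$ is a descendant of $u$.
Every region $Y$ satisfies $\lambda(Y)\le2w$.

Call a region $Y$ \emph{heavy} if every minor of $M$ with ground set $Y$ has branch-depth more than $d$.
Singletons are not heavy.
For $X\subseteq E$, let $\mu(X)$ be the largest number of disjoint heavy regions contained in $X$.
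Let $s=3wm^2$. We claim that $\mu(E)\ge s$.

Consider a region $Y$ with $\mu(Y)>0$, and call $X\subseteq Y$ \emph{big} if $\mu(X)>\mu(Y)/2$.
No two disjoint sets are both big.
We partition $Y$ into at most five regions that are not big, discarding empty sets.
To split a big set $L_u\subseteq Y$, take a lowest node $z$ in the subtree of $u$ with $L_z$ big.
It has two children $z_1,z_2$, and none of $L_u\setminus L_z$, $L_{z_1}$, $L_{z_2}$ is big.
This handles the case $Y=L_u$.
If $Y=L_u\setminus L_v$, take the lowest node $x$ on the path from $u$ to $v$ with $L_x\setminus L_v$ big.
Let $x_1$ be its child on this path and let $x_2$ be its other child.
Then $L_u\setminus L_x$ and $L_{x_1}\setminus L_v$ are not big, and if $L_{x_2}$ is big, we split it as before.

Suppose that $\mu(E)<s$.
Start from $E$ and repeat this partitioning until $\mu$ vanishes on every region.
We obtain a rooted tree of regions whose depth is at most $\lceil\log s\rceil\le3w+2\log m$.
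A final region $Y$ is not heavy, so some minor on $Y$ has branch-depth at most $d$.
If $\abs{Y}\ge2$, attach an optimal decomposition of this minor by identifying a center of it with the node $Y$.
The result is a decomposition of $M$.
Its nodes have width at most $10w$ in the upper tree, and at most $d+2w$ in the attached trees by \eqref{eq:lift}.
Thus $\bd(M)\le d+10w+2\log m$, a contradiction. This proves the claim.

Now list $s$ disjoint heavy regions $Y_1,\ldots,Y_s$ in uniformly random order.
Let $C_i=Y_1\cup\cdots\cup Y_i$ and $\alpha_i=\mathbb E[r(C_i)-r(C_{i-1})]$.
Submodularity and symmetry give $\alpha_1\ge\cdots\ge\alpha_s$.
We also have $\alpha_1-\alpha_s\le2w$, because $r_M(Y)-r_{M/C}(Y)\le\lambda(Y)$ whenever $C\cap Y=\emptyset$.
Dividing $\{1,\ldots,s\}$ into $3wm$ intervals of length $m$, we find $i$ with $\alpha_{i+1}-\alpha_{i+m}\le2/(3m)$.
The non-negative integer
\[ \sum_{j=1}^m r_{M/C_i}(Y_{i+j})-r_{M/C_i}(Y_{i+1}\cup\cdots\cup Y_{i+m}) \]
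has expectation $\sum_{j=1}^m(\alpha_{i+1}-\alpha_{i+j})<1$, so it is zero for some order.
For that order, the restriction of $M/C_i$ to $Y_{i+1}\cup\cdots\cup Y_{i+m}$ is the direct sum of its restrictions to these $m$ heavy regions.
\end{proof}

Next we join some of the summands.
A \emph{star of graphs} $H_1,\ldots,H_k$ is obtained from their disjoint union by adding either
\begin{enumerate}[(i)]
\item one vertex $z$ that has a neighbor in each $H_i$, or
\item vertices $z,y_1,\ldots,y_k$, the edges $zy_i$, and for each $i$ at least one edge from $y_i$ to $H_i$.
\end{enumerate}
We call $z$ the \emph{center}.
In both cases exactly one vertex outside $H_i$ has a neighbor in $H_i$.

\begin{LEM}\label{lem:star}
Let $k,t\ge2$ and $m\ge3tk^3$ be integers.
Let $M$ be a connected matroid that does not contain $P_t$.
If $M$ contains the disjoint union of connected graphs $H_1,\ldots,H_m$, then it contains a star of $k$ of them.
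\end{LEM}
\begin{proof}
Let $G=G_B$ have this disjoint union as an induced subgraph.
We may assume that every other vertex has neighbors in fewer than $k$ of the $H_i$.

Contract each $H_i$ to a vertex and measure distances from $H_1$ in the resulting graph.
Since shortest paths of $G$ are induced, all distances are less than $t$.
So at least $(m-1)/t$ of the $H_i$ have the same distance $\delta\ge2$.
For each of them choose a neighbor $y_i$ at distance $\delta-1$. It lies in no $H_j$.

Draw an arc from $i$ to $j\ne i$ if $y_i$ has a neighbor in $H_j$.
All out-degrees are less than $k$, so this digraph has a proper coloring with $2k$ colors.
Hence there is a set $I$ of indices that spans no arc, such that the vertices $y_i$ with $i\in I$ are on the same side and
\[ \abs{I}\ge\frac{m-1}{4kt}>\frac{k^2}{2}. \]
These vertices are distinct, and by duality we may assume that they are outside $B$.
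Let $W$ consist of them and of all vertices of $G$ whose distance in the contracted graph is at most $\delta-2$.
Then $G[W]$ is connected, and for $i\in I$ the only vertex of $W$ with a neighbor in $H_i$ is $y_i$.

By a theorem of Tutte~\cite[Theorem~4.3.1]{Oxley}, any element of a connected matroid can be deleted or contracted so as to keep it connected.
So $M_B[W]$ has a connected minor on $\{y_i:i\in I\}$.
Lemos and Oxley~\cite{LO} proved that a connected matroid with at least two elements has at most $k^2/2$ elements if all its circuits and cocircuits have size at most $k$.
Therefore, after renumbering, $M_B[W]$ has a minor on $\{y_0,y_1,\ldots,y_k\}$ isomorphic to $U_{1,k+1}$ or $U_{k,k+1}$.
Give it the base $\{y_0\}$ in the first case and $\{y_1,\ldots,y_k\}$ in the second.

Delete all vertices outside $W\cup V(H_1)\cup\cdots\cup V(H_k)$.
By (F2) and (F4), we can pivot within $W$ so that this minor and its base are induced on $\{y_0,\ldots,y_k\}$.
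Then $y_0$ is adjacent to $y_1,\ldots,y_k$.
By (F3), a vertex outside $W$ with no neighbor in $W$ keeps its neighborhood.
The other vertices outside $W$ all lie in the base, so no adjacency between two vertices outside $W$ changes.

Let $x\in V(H_i)$ be a vertex that was adjacent to $y_i$.
Then $\{x,y_i\}$ is a cocircuit of $M_B[W\cup\{x\}]$, and the pivots do not change this minor.
In the first case $y_i$ is still outside the base, so it is still the only neighbor of $x$ in $W$.
This gives a star of type (ii) with center $y_0$.
In the second case the fundamental circuit of $y_0$ contains $y_i$.
It also contains $x$, because a circuit and a cocircuit never meet in exactly one element.
This gives a star of type (i) with center $y_0$.
\end{proof}

\section{Branch-depth and path-width}\label{sec:pw}
The following lemma is a matroid version of the familiar fact that three branches of path-width $p$ at one vertex of a tree force path-width $p+1$.

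\begin{LEM}\label{lem:three}
Let $p\ge1$, let $M$ be a connected matroid with a base $B$, and let $z\in E(M)$.
Suppose that $G_B-z$ has three components $X_1,X_2,X_3$ such that each $M_B[X_i]$ has path-width at least $p$.
Then $M$ has path-width at least $p+1$.
\end{LEM}
\begin{proof}
Fix an ordering of $E(M)$.
For each $i$ there is an initial segment $S_i$ with $\lambda_{M_B[X_i]}(S_i\cap X_i)\ge p$.
We may assume that $S_1\subseteq S_2\subseteq S_3$.
Then $S_2$ meets $X_1$ and does not include $X_3$.
So the connected graph $G_B-X_2$ has an edge $xy$ with exactly one end in $S_2$, and we may assume that $x\ne z$.

Let $Z=\{x,y\}$ and $N=M_B[X_2\cup Z]$.
In the fundamental graph of $N$, the only neighbor of $x$ is $y$.
By duality we may assume that $y\in B$.
Then $Z$ is a circuit of $N$ and $N/Z=M_B[X_2]$.
Now \eqref{eq:minor} and \eqref{eq:chain} give $\lambda_M(S_2)\ge1+p$.
\end{proof}

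\begin{THM}\label{thm:pw}
Let $w\ge1$ and $n\ge2$ be integers.
If a matroid $M$ has path-width $p$, branch-width at most $w$, and no $M(F_n)$ minor, then
\[ \bd(M)\le (p+1)\bigl(11w+2\log(162n)\bigr). \]
\end{THM}
\begin{proof}
Let $m=162n$ and $\Delta=11w+2\log m$.
We show by induction on $i\ge1$ that every minor $N$ of $M$ with $\bd(N)>i\Delta$ has path-width at least $i$.
For $i=1$ this holds because $N$ has a component with at least two elements.

Suppose that $\bd(N)>(i+1)\Delta$.
By Lemma~\ref{lem:sum} and the induction hypothesis, a component of $N$ has a minor that is the direct sum of $m$ matroids of path-width at least $i$.
The path-width of a matroid is attained on one of its components, so we may take the summands to be connected.
Lemma~\ref{lem:star}, with $k=3$ and $t=2n$, yields a star of three of their fundamental graphs.

The pivots in that proof do not change the three summands themselves.
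Indeed, they take place within $W$, and no element outside $W\cup B$ has a neighbor in $W$.
So the elements of the base outside $W$ span all elements outside $W$, and the minor induced outside $W$ is the deletion of $W$ both before and after pivoting.
By Lemma~\ref{lem:three}, $N$ has path-width at least $i+1$.
\end{proof}

\section{Matroids with no long lines}\label{sec:main}
A star of trees need not be a tree, because the vertex attaching a tree may have many neighbors in it.
Our aim is to remove the surplus edges by pivoting, without losing any height.
We can do this at a vertex with many children, but not at a vertex with only one child.
For this reason we work with a family of trees that has two height parameters.

For integers $a,b\ge0$ and $k\ge2$, define a rooted tree $R(a,b,k)$ as follows.
The tree $R(a,0,k)$ is the complete $k$-ary tree of height $a$.
The tree $R(a,b+1,k)$ is obtained from $k$ disjoint copies of $R(a,b,k)$ by joining a new root to their roots by paths of length two.
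Thus $R(a,b,k)$ has $k^b$ copies of $R(a,0,k)$ rooted at depth $2b$. We call them its \emph{bottom trees}.

\begin{LEM}\label{lem:shorten}
Suppose that a matroid contains a tree obtained from disjoint rooted trees by joining a new vertex to their roots by paths.
Then it also contains the tree in which each of these paths is replaced by a path of length one or two of the same parity.
\end{LEM}
\begin{proof}
If a path has two adjacent internal vertices, pivot on the edge between them and delete both.
By (F3), this shortens the path by two and changes nothing else.
\end{proof}

The next lemma is the only place where we exclude lines.

\begin{LEM}\label{lem:root}
Let $k,\ell\ge2$ and $K=2\ell k$.
Let $M$ be a matroid with no $U_{2,\ell+2}$ or $U_{\ell,\ell+2}$ minor.
Suppose that a fundamental graph $G$ of $M$ has a non-isolated vertex $y$ with $G-y=R(a,b,K)$.
Then one of the following holds.
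\begin{enumerate}[(i)]
\item $M$ contains $R(a+1,0,k)$.
\item By deleting vertices other than $y$ and pivoting on edges not incident with $y$, we can turn $G$ into a tree that consists of $R(a,b,k)$ and a path from its root to $y$, otherwise disjoint from it.
\end{enumerate}
\end{LEM}
\begin{proof}
We begin with an operation that we call \emph{cleaning}.
Let $v$ be a vertex of the tree that is on the same side as $y$ and has at least $K-1$ children.
For this operation we may assume by duality that $v$ and $y$ are in the base.
The minor induced on $v$, $y$, and the children of $v$ has rank two.
Every child is adjacent to $v$, so in this minor it is neither a loop nor parallel to $y$.
Thus the children lie in at most $\ell$ parallel classes.
Since $K-1>\ell k$, there are children $x_0,x_1,\ldots,x_k$ in one class.
Delete all other children of $v$ together with their descendants, and delete the proper descendants of $x_0$.

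If these children are not adjacent to $y$, delete $x_0$.
Otherwise the neighbors of $x_0$ are exactly $v$ and $y$, and we pivot on $vx_0$.
By (F3), $x_0$ takes the place of $v$ in the tree, and the neighbors of $v$ become $x_0$ and $y$.
The only other adjacencies that can change are those between $y$ and the former neighbors of $v$.
In the rank-two minor the base is now $\{x_0,y\}$, so none of $x_1,\ldots,x_k$ is adjacent to $y$.
We then delete $v$, unless it was the root.

In either case, the vertex now in the place of $v$ has $k$ children, none adjacent to $y$.
The adjacency between $y$ and the parent of $v$ may have changed.
All other surviving vertices of the tree keep their adjacency to $y$.

Let $u$ be the root of $G-y$, and call the components of $G-y-u$ \emph{branches}.
If no branch contains a neighbor of $y$, then $u$ is the only neighbor of $y$, and we obtain (ii) by deleting vertices.
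Otherwise, reserve one branch that contains a neighbor of $y$.
In the other branches, working from the leaves upwards, clean every vertex that is on the side of $y$ and has $K$ children.
The order ensures that the children of a cleaned vertex remain non-adjacent to $y$.
The reserved branch is not affected.

\emph{Suppose that $u$ and $y$ are on the same side.}
In the original tree, the vertices with one child have odd depth, so every non-leaf vertex on the side of $y$ had $K$ children.
Hence the neighbors of $y$ outside the reserved branch are now all children of $u$.
Clean $u$, using its $K-1$ children outside the reserved branch.
If no pivot is needed, ke ep the reserved branch and take a shortest path from $y$ to $u$ through it.
If a pivot is needed, first delete the reserved branch. Then $u$ joins the new root to $y$.
In both cases, deleting surplus vertices gives (ii).

\emph{Suppose that $u$ and $y$ are on opposite sides.}
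If $k$ of the unreserved branches now contain no neighbor of $y$, keep them and take a shortest path from $y$ to $u$ with all internal vertices in the reserved branch.
Deleting surplus vertices gives (ii).
This always applies when $b=0$, since then every non-leaf vertex on the side of $y$ in these branches has been cleaned.

Otherwise $b\ge1$ and, as $K-1\ge2k$, at least $k$ unreserved branches contain a neighbor of $y$.
In their bottom trees, every non-leaf vertex on the side of $y$ has been cleaned.
So the neighbors of $y$ in these branches have even depth at most $2b$.
In each of $k$ such branches choose a deepest neighbor of $y$, a downward path from it to the root of a bottom tree, and a copy of $R(a,0,k)$ at that root.
Together with $y$, these induce a tree in which $y$ is joined to the roots of $k$ copies of $R(a,0,k)$ by paths of odd length.
Lemma~\ref{lem:shorten} gives (i).
\end{proof}

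Now we can prove the main theorem.
In each round we either increase $b$, or increase $a$ and reset $b$ to zero.

\begin{THM}\label{thm:main}
There is a constant $c$ such that the following holds for all integers $w,h\ge1$ and $n,\ell\ge2$.
If a matroid $M$ has branch-width at most $w$ and no minor isomorphic to $M(F_n)$, $M(T_h^+)$, $M^*(T_h^+)$, $U_{2,\ell+2}$, or $U_{\ell,\ell+2}$, then
\[ \bd(M)\le ch^2(w+\log n+h^2\log\ell). \]
\end{THM}
\begin{proof}
The matroid $M$ contains neither $P_{2n}$ nor $T_h'$.
So it contains no $R(a,b,k)$ with $a\ge2h$ or $b\ge h$.
Let $t=2h^2$, and for $0\le i\le t$ let $K_i=2(2\ell)^{t-i}$ and
\[ \mathcal R_i=\{R(a,b,K_i): 0\le a<2h,\ 0\le b<h,\ ah+b\ge i\}. \]
Note that $\abs{\mathcal R_i}\le t$ and $\mathcal R_t=\emptyset$.
Put $m=48tnK_0^3$ and $\Delta=11w+2\log m$, so that $\Delta=O(w+\log n+h^2\log\ell)$.

We claim that, for $0\le i\le t$, every minor $N$ of $M$ with $\bd(N)>i\Delta$ contains a member of $\mathcal R_i$.
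The case $i=t$ then gives $\bd(M)\le t\Delta$, as required.
For $i=0$ the claim holds because $R(0,0,K_0)$ is a single vertex.

Suppose that $i<t$ and $\bd(N)>(i+1)\Delta$, and let $k=K_{i+1}$.
By Lemma~\ref{lem:sum} and the induction hypothesis, a component of $N$ contains the disjoint union of $m$ members of $\mathcal R_i$.
At least $m/t\ge3(2n)(2k)^3$ of them are copies of the same tree $R(a,b,K_i)$.
By Lemma~\ref{lem:star}, $N$ contains a star of $2k$ copies of this tree. Let $z$ be its center.

Apply Lemma~\ref{lem:root} to each copy, with $y$ being the unique vertex outside that copy with a neighbor in it.
If outcome (i) occurs, then $N$ contains $R(a+1,0,k)$.
Otherwise perform the operations of outcome (ii) in all copies.
By (F3), the pivots in one copy affect only that copy and its edges to $y$.
We obtain a tree in which $z$ is joined by paths to the roots of $2k$ copies of $R(a,b,k)$.
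Keep $k$ of these copies whose paths have the same parity.
If the paths are even, then $N$ contains $R(a,b+1,k)$ by Lemma~\ref{lem:shorten}.
If they are odd, extend each by $2b$ edges to the root of a bottom tree; then the same lemma shows that $N$ contains $R(a+1,0,k)$.

In all cases $N$ contains $R(a',b',k)$ for some $a',b'$ with $a'h+b'\ge ah+b+1\ge i+1$.
Since $a'<2h$ and $b'<h$, this tree belongs to $\mathcal R_{i+1}$.
\end{proof}

\begin{COR}\label{cor:main}
There is a constant $c$ such that the following holds for all integers $k,\ell\ge2$.
Let $M$ be a matroid with no $U_{2,\ell+2}$ or $U_{\ell,\ell+2}$ minor.
If $\bd(M)\ge ck^4\log\ell$, then $M$ has branch-width more than $k$ or has a minor isomorphic to $M(F_{2^k})$, $M(T_k^+)$, or $M^*(T_k^+)$.
Conversely, each of these outcomes implies $\bd(M)\ge k/(c\log k)$.
\end{COR}
\begin{proof}
Apply Theorem~\ref{thm:main} with $w=h=k$ and $n=2^k$.
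For the converse, branch-depth is at least branch-width.
Each of the three minors has a fundamental graph that is a tree of maximum degree at most three on at least $2^k$ vertices, so Corollary~\ref{cor:subcubic} applies.
\end{proof}

\section{Matroids of exponential branch-depth}\label{sec:example}
An element is \emph{free} if every circuit containing it is spanning.
A free element stays free in every minor that keeps it.
In a matroid whose fundamental graph is a path on at least six vertices, the rank is at least three and all fundamental circuits have at most three elements.
So no element of such a matroid is free.
Our construction uses free elements to interrupt fans.

Let $N_0=U_{2,3}$.
Given $N_j$, let $N_j^+$ be its extension by a free element $e$ without increasing the rank.
Form $N_{j+1}$ from $N_j$ by taking, for every $x\in E(N_j)$, the $2$-sum with a new copy of $N_j^+$ along $x$ and $e$.
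Thus $E(N_{j+1})=E(N_j)\times E(N_j)$.
We call the sets $Y_x=\{x\}\times E(N_j)$ \emph{blocks}.

Each $N_j$ is connected and real-representable, has rank at least two, and has $3^{2^j}$ elements.
Adding an element increases branch-width by at most one.
The branch-width of a $2$-sum is at most the larger of the branch-widths of its parts, as one sees by gluing two decompositions at the basepoint.
So $N_j$ has branch-width at most $j+1$.
We use the following consequences of the description of minors of $2$-sums~\cite[Section~7.1]{Oxley}.
\begin{enumerate}[(a)]
\item Each block has $\lambda(Y_x)=1$. Every minor of $N_{j+1}$ on $Y_x$ is a copy of $N_j^+\setminus e=N_j$ or of $N_j^+/e$.
\item A connected minor that meets $Y_x$ and has exactly one element outside $Y_x$ is isomorphic to a minor of $N_j^+$, with that element in the role of $e$.
\item A connected minor with at least two elements and at most one element in each block is isomorphic to a minor of $N_j$.
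\item For any choice of one element from each block, some minor on the chosen elements is a copy of $N_j$, with the element of $Y_x$ in the role of $x$.
\end{enumerate}

\begin{LEM}\label{lem:nofan}
Every path contained in $N_j$ has at most $6j+3$ vertices.
\end{LEM}
\begin{proof}
This is clear for $j=0$.
Let $P$ be a minor of $N_{j+1}$ with a base $B$ such that $G_B$ is a path on $t\ge10$ vertices.
It suffices to show that $N_j$ contains $P_{t-6}$.

First suppose that $E(P)$ lies in one block.
By (a), $P$ is $Q\setminus e$ or $Q/e$ for a minor $Q$ of $N_j^+$.
Suppose that $P=Q/e$.
The fundamental circuits of $P$ are non-spanning and $e$ is free, so they are circuits of $Q$.
Hence $B$ spans $Q\setminus e$, which implies $Q\setminus e=Q/e$.
In both cases $P$ is a minor of $N_j$.

Now suppose that $E(P)$ meets several blocks, and let $X$ be its non-empty intersection with one of them.
Then $\lambda_P(X)=1$, so the edges of the path leaving $X$ are either a single edge or two edges with a common end.
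Thus $X$ is a single vertex, an end segment, or the complement of a single vertex.
In each case $X\cup\{f\}$ induces a subpath for some $f\notin X$.
By (b), $f$ is free in $P_B[X\cup\{f\}]$, so $\abs{X}\le4$.
Deleting three vertices from each end of the path therefore leaves at most one vertex in each block, and (c) applies.
\end{proof}

Order $E(N_0)$ arbitrarily and order each $E(N_{j+1})$ lexicographically.
For $S\subseteq E(N_j)$, let $\alt(S)$ be the number of pairs of consecutive elements with exactly one element in $S$.

\begin{LEM}\label{lem:alt}
Every $S\subseteq E(N_j)$ satisfies $\alt(S)\le2\cdot5^j\lambda_{N_j}(S)$.
\end{LEM}
\begin{proof}
For $j=0$ this holds because $N_0$ is connected and has three elements.
Let $S\subseteq E(N_{j+1})$.
Regard $S_x=S\cap Y_x$ as a subset of $E(N_j)$, and let $S'$ be the set of those $x$ for which the first element of $Y_x$ is in $S$.
If $S$ separates the last element of a block from the first element of the next, then it splits the earlier block or separates their first elements.
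Therefore
\[ \alt(S)\le\alt(S')+2\sum_x\alt(S_x). \]
By (d) and \eqref{eq:minor}, $\lambda_{N_j}(S')\le\lambda_{N_{j+1}}(S)$.

Applying \eqref{eq:chain} to one block at a time and using (a), we get
\[ \sum_x\lambda_{Q_x}(S_x)\le\lambda_{N_{j+1}}(S), \]
where each $Q_x$ is $N_j$ or its truncation $N_j^+/e$.
The truncation is connected, since it is loopless and has a spanning circuit.
Its connectivity function is at least $\lambda_{N_j}-1$.
So $\lambda_{N_j}(S_x)\le2\lambda_{Q_x}(S_x)$ for all $x$.
The induction hypothesis now gives $\alt(S)\le2\cdot5^j(1+4)\lambda_{N_{j+1}}(S)$.
\end{proof}

\begin{THM}\label{thm:example}
For every integer $j\ge0$, there is a real-representable matroid on $3^{2^j}$ elements that has branch-width at most $j+1$, no $M(F_{3j+3})$ minor, and branch-depth at least $2^j/(3j+3)$.
\end{THM}
\begin{proof}
Take $N_j$.
Since $M(F_{3j+3})$ contains $P_{6j+5}$, it is not a minor of $N_j$ by Lemma~\ref{lem:nofan}.
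Let $k=\bd(N_j)$; we may assume that $k\le2^j$.
Apply Lemma~\ref{lem:lower} to the path through $E(N_j)$ in the chosen order.
By Lemma~\ref{lem:alt},
\[ 3^{2^j}\le(4\cdot5^jk+1)^k\le(4\cdot10^j+1)^k\le3^{3(j+1)k}. \qedhere \]
\end{proof}

Let $n=3j+3$.
The matroid $U_{n,2n}$ has branch-width at least $2n/3>j+1$, so $N_j$ has neither $M(F_n)$ nor $U_{n,2n}$ as a minor, while its branch-depth is $2^{\Omega(n)}$.
This is the exponential lower bound for the conjecture of DeVos, Kwon, and Oum announced in the introduction.

The same matroids show that the dependence on $\ell$ in Theorem~\ref{thm:main} is close to optimal.
Indeed, $N_j$ satisfies its hypotheses with $w,h,n=O(j)$ and $\ell=3^{2^j}$, and has branch-depth $\Omega(\log\ell/\log\log\ell)$.
We do not know whether a polynomial bound survives when a fixed uniform matroid $U_{s,2s}$ is excluded in place of a line and its dual, with the degree allowed to depend on $s$.

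\end{document}
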